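\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mcl}{\mathcal}
\newcommand{\bdy}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ccL}{\mathbf c_{\mathrm L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sch}{Sch}

\title{A direct proof of the coupling of supercritical\\ Liouville quantum gravity with CLE$_4$}
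\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang and Gwynne coupled the Liouville quantum gravity (LQG) disk of central charge $\ccL\in(1,25)$ with a CLE$_4$ so that, given their lengths, the loops enclose independent LQG disks. We give a simpler proof of their theorem, including its nested version and the assertion that the loops are neither independent of the field nor a function of it. The original proof rests on the case $\ccL=25$, which was obtained as a limit from the conformal welding theory of subcritical LQG. We prove that case too, by a Gaussian integration by parts, and use no welding theorem. The two non-triviality assertions follow from one second moment computation.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

Liouville quantum gravity (LQG) is a theory of random surfaces which goes back to Polyakov's work on strings~\cite{polyakov}. It is indexed by a \textbf{central charge} $\ccL>1$, or equivalently by a \textbf{background charge} $Q>0$, where $\ccL=1+6Q^2$.

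\begin{defn}
LQG is \textbf{subcritical} if $Q>2$, \textbf{critical} if $Q=2$, and \textbf{supercritical} if $Q\in(0,2)$. These cases correspond to $\ccL>25$, $\ccL=25$, and $\ccL\in(1,25)$.
\end{defn}

Much of what is known about subcritical LQG comes from cutting a surface into independent pieces along Schramm--Loewner evolution (SLE) curves~\cite{zipper,wedges}, or along the loops of a conformal loop ensemble (CLE)~\cite{msw}. Supercritical LQG has a distance function~\cite{dg}, but no cutting theorem was available for it before the work of Ang and Gwynne~\cite{ag}. Their theorem has since been used to study area measures and random planar maps in this phase~\cite{bgs}. Our purpose is to derive it directly from properties of the Gaussian free field (GFF), for which~\cite{bp} is a general reference.

\subsection{Main result: a direct proof of the coupling}

The following is the main theorem of~\cite{ag}. Its precise form is Theorem~\ref{thm-main} below.

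\begin{thm}[Ang--Gwynne, informal statement]
For each $\ccL\in(1,25)$, the field $\Phi$ of the unit boundary length LQG disk can be coupled with a CLE$_4$ so that, conditionally on their boundary lengths, the surfaces inside the loops are independent LQG disks of central charge $\ccL$. The CLE$_4$ is not independent of $\Phi$, and it is not a function of $\Phi$.
\end{thm}

We keep the coupling of~\cite{ag}: the field $\Phi$ is a linear combination of a critical LQG disk and a zero-boundary GFF, and the CLE$_4$ consists of the level loops of the latter. As observed there, this reduces the conditional independence to the analogous statement for critical LQG. That statement carries the difficulty. It is proved in~\cite{ag-critical} by taking a limit of the subcritical theorem of Miller, Sheffield and Werner~\cite{msw}, with further input from~\cite{acsw}. Kammerer~\cite{kammerer} proves a stronger version, also by a limit. The subcritical theorem in turn depends on the welding theory of~\cite{zipper,wedges} and on explorations of the CLE carpet.

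We replace this chain of results with the following argument. Change the conformal structure in a small disk inside one loop. The LQG surfaces in the other loops do not change, and the boundary of the chosen surface is reparametrized. Since both fields are Gaussian, the first-order change in their law is explicit. It depends on the shape of the loop through a Schwarzian derivative, which appears with coefficient $25/12$ from the LQG field, $1/12$ from the GFF defining the loops, and $-26/12$ from a Jacobian. These terms cancel. What remains is a recursion for the moments of the field inside the loop, and this recursion has only one solution.

Non-triviality also has a shorter proof. In~\cite{ag} it is obtained from variance asymptotics near a loop, the equality of the two one-sided LQG lengths of SLE$_4$~\cite{hp}, and an induction over nested loops. Here both assertions come from rotating one pair of Gaussian variables (Section~\ref{sec-non-trivial}).

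\subsection{Inputs and related work}

Apart from classical facts about Gaussian measures and conformal maps, we quote three things: basic properties of the critical length measure (Section~\ref{sec-surfaces}); the level line construction of CLE$_4$ (Section~\ref{sec-cle}); and the description of the LQG disk by a free-boundary GFF (Appendix~\ref{sec-uniform}). None of them relates LQG to a random curve. We use no result from~\cite{ag}, \cite{ag-critical} or~\cite{msw}.

The closest earlier argument is that of Baverez and Jego~\cite{bj}, and we owe to it the strategy of Section~\ref{sec-critical}. They show that an SLE loop cuts the GFF on the sphere into two free-boundary GFFs. To do so they compute the Jacobian of conformal welding, which is the ghost contribution $-26$ of~\cite{polyakov}, and characterize the free-boundary GFF by integration by parts. Our Lemmas~\ref{lem-inner} and~\ref{lem-unique} are counterparts of these two steps, and we prove both in full. There are three differences. We deform the GFF which generates the CLE$_4$, which lets us condition on the surfaces in all of the other loops and makes the SLE loop measure unnecessary. We keep track of the length of the loop by a Fourier transform, so lengths on its two sides are never compared. Finally, a positivity argument replaces the representation theory of the Virasoro algebra.

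\section{The supercritical LQG disk and its coupling to CLE$_4$}
\label{sec-main}

Sections~\ref{sec-surfaces} and~\ref{sec-cle} contain the definitions and the facts we need about each object separately. In Section~\ref{sec-coupling} we state the theorem and deduce its Markov property from Proposition~\ref{prop-critical}, which is proved in Section~\ref{sec-critical}. Section~\ref{sec-non-trivial} treats non-triviality.

\subsection{LQG surfaces}
\label{sec-surfaces}

The free-boundary and zero-boundary GFFs on the unit disk $\D$ have covariances $\mcl G^+$ and $\mcl G^-$, where
\[
\mcl G^\pm(z,w)=-\log|z-w|\mp\log|1-z\ol w| .
\]
The first is defined modulo additive constant. We write $(\cdot,\cdot)_\nabla$ for the corresponding Dirichlet inner product and $B_r$ for the disk $\{|z|<r\}$.

\begin{defn}
An \textbf{LQG surface} with background charge $Q$ is a pair $(U,\phi)$ of a domain and a generalized function, modulo the relation $(U,\phi)\sim_Q(\wt U,\phi\circ f+Q\log|f'|)$ for conformal $f:\wt U\to U$. Marked points and loops, if present, are transported by $f$. For $Q=2$ we abbreviate
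\[
\phi\bullet f:=\phi\circ f+2\log|f'| .
\]
\end{defn}

A function of a surface, or of an unordered family of surfaces, means a measurable function of embeddings in $\D$ which is invariant under re-embedding and relabeling.

A free-boundary GFF $\phi$ has a \textbf{critical length measure} $\nu_\phi$, formally $e^{\phi}\,|dz|$ on $\bdy\D$; see~\cite{powell} and~\cite[Section 4]{aps}. This measure is finite, non-zero and non-atomic. It depends only on the boundary values of $\phi$, and $\nu_{\phi+c}=e^c\nu_\phi$ for continuous $c$. It is the limit in probability of the subcritical measures divided by a constant times $2-\gamma$. It therefore inherits their coordinate change rule: for a fixed conformal map $\psi$ defined near $\bdy\D$ and preserving $\bdy\D$, a.s.\ $\psi_*\nu_{\phi\bullet\psi}=\nu_\phi$. Throughout the paper,
\[
h \text{ denotes a free-boundary GFF on $\D$ with the additive constant chosen so that } \nu_h(\bdy\D)=1 .
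\]

\begin{defn}[Critical LQG disk, \cite{ahps}] \label{def-critical}
On the strip $\R\times(0,\pi)$, take a free-boundary GFF and subtract its average on each vertical segment; this is its \textbf{lateral part}. Add an independent function $\mcl B_{\re z}$, where $(\mcl B_s)_{s\ge0}$ and $(\mcl B_{-s})_{s\geq0}$ are independent copies of $-\sqrt2$ times a three-dimensional Bessel process started from $0$. Then add the constant which makes the boundary length equal to $1$. Let $\Phi_2$ be the field obtained by changing coordinates to $\D$, with $-\infty,0,+\infty$ sent to $-1,-i,1$. The \textbf{critical LQG disk} of length $L$ is $(\D,\Phi_2+\log L)/{\sim_2}$.
\end{defn}

\subsection{CLE$_4$ and the GFF}
\label{sec-cle}

We use the Miller--Sheffield coupling in the form proved in~\cite{asw}. A zero-boundary GFF $\Psi$ on $\D$ determines, in a conformally invariant way, a non-nested CLE$_4$ $\Gamma$ and signs $(X_\ell)_{\ell\in\Gamma}$. Given $\Gamma$, the signs are i.i.d.\ and uniform on $\{-1,1\}$. If $U_\ell$ is the region inside $\ell$, then
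\begin{equation} \label{eqn-level}
\Psi|_{U_\ell}=\pi X_\ell+\Psi_\ell ,
\end{equation}
where, given the loops and signs, the $\Psi_\ell$ are independent zero-boundary GFFs. The loops do not touch $\bdy\D$, and each fixed point is a.s.\ in some $U_\ell$. Repeating the construction for the $\Psi_\ell$ gives generations $\Gamma^1=\Gamma,\Gamma^2,\dots$, whose union $\ol\Gamma$ is the \textbf{nested CLE$_4$}.

We also need the standard fact that the gasket $A(\Psi)=\ol\D\setminus\bigcup_{\ell\in\Gamma}U_\ell$ is read off from the field locally.

\begin{lem} \label{lem-local}
Let $O=\{r<|z|\le1\}$. The event $\{A(\Psi)\subset O\}$, and the set $A(\Psi)$ on this event, are functions of $\Psi|_O$. Let $\psi$ be conformal near $\ol O$, with $\psi(\bdy\D)=\bdy\D$ and $\psi(O)\subset\ol\D$. Then $\Psi\circ\psi$ and $\Psi$ have equivalent laws on $O$, so these functions can be applied to $\Psi\circ\psi$. Almost surely, $A(\Psi\circ\psi)\subset O$ if and only if $A(\Psi)\subset\psi(O)$, and in that case $A(\Psi)=\psi(A(\Psi\circ\psi))$.
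\end{lem}
\begin{proof}
The first assertion holds for every local set which is a function of the field~\cite[Lemma 3.9]{ss}. The two laws are equivalent because each is equivalent to the law on $O$ of a zero-boundary GFF in a slightly larger annulus~\cite[Section 3.1]{asw}.

By~\cite[Section 6]{asw}, the gasket is the closure of a countable union of level lines, each drawn in a complementary component of the earlier ones. It does not depend on the choices of endpoints in this construction~\cite[Proposition 1]{asw}. Up to any stopping time, a level line is the unique curve from its starting point whose initial segments are local sets with the prescribed values on their two sides. This property is conformally invariant, and it is preserved by the absolutely continuous changes of domain just mentioned, as long as the curve stays in $O$~\cite[Section 3]{asw}. Run the construction for $\Psi\circ\psi$ until some curve leaves $O$, and run it for $\Psi$ with the images under $\psi$ of the same endpoints. By induction, $\psi$ maps each curve of the first construction onto the corresponding curve of the second, up to that exit time if there is one.
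\end{proof}

\subsection{Coupling of supercritical LQG with nested CLE$_4$}
\label{sec-coupling}

\begin{defn}[\cite{ag}] \label{def-coupling}
Let $Q\in(0,2)$ and $\wh Q=\sqrt{4-Q^2}$. With $\Phi_2$ and $\Psi$ independent, set
\[
\Phi=\tfrac Q2\Phi_2+\tfrac{\wh Q}2\Psi .
\]
This is the standard embedding of the unit length \textbf{supercritical LQG disk} $(\D,\Phi)/{\sim_Q}$. The \textbf{CLE$_4$-decorated} disk is $(\D,\Phi,\ol\Gamma)/{\sim_Q}$. For boundary length $L$, replace $\Phi_2$ by $\Phi_2+\log L$. Supercritical boundary length is the critical length of $2/Q$ times the boundary values of the field.
\end{defn}

By the conformal invariance of $\Psi$, for a fixed field $\phi$ the law of
\begin{equation} \label{eqn-kernel}
\big(\D,\tfrac Q2\phi+\tfrac{\wh Q}2\Psi,\ol\Gamma\big)/{\sim_Q}
\end{equation}
depends only on the critical surface $(\D,\phi)/{\sim_2}$.

By the length of a loop $\ell$ we mean the boundary length of $(U_\ell,\Phi)/{\sim_Q}$. We list the loops of $\Gamma$, and likewise the children of each loop, by decreasing length, breaking any ties with independent uniform labels. The proof shows that this is possible.

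\begin{thm} \label{thm-main}
Let $Q\in(0,2)$ and let $(\Phi,\ol\Gamma)$ be as in Definition~\ref{def-coupling}.
\begin{enumerate}[(i)]
\item Let $n\ge1$. Given the lengths of the loops of the first $n$ generations, the surfaces $(U_\ell,\Phi,\ol\Gamma|_{U_\ell})/{\sim_Q}$ for $\ell\in\Gamma^n$ are independent CLE$_4$-decorated supercritical LQG disks with the given lengths.
\item Neither $\Gamma$ nor $\ol\Gamma$ is independent of $\Phi$, and neither is a.s.\ determined by $\Phi$.
\end{enumerate}
\end{thm}

For $\ell\in\Gamma$, let $L_\ell$ be the critical boundary length of $(U_\ell,\Phi_2)/{\sim_2}$, and let $\mcl S_\ell=(U_\ell,\Phi_2-\log L_\ell)/{\sim_2}$. Let $\mcl O_\ell$ be the unordered family of the other surfaces $(U_{\ell'},\Phi_2)/{\sim_2}$, $\ell'\in\Gamma\setminus\{\ell\}$.

\begin{prop} \label{prop-critical}
Almost surely each $L_\ell$ is well-defined and positive, and $\E\sum_\ell L_\ell^2=1$. If $\mcl S$ is a unit length critical LQG disk, then for all $F,G\ge0$,
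\begin{equation} \label{eqn-palm}
\E\sum_{\ell\in\Gamma}F(L_\ell,\mcl O_\ell)\,G(\mcl S_\ell)=\E[G(\mcl S)]\;\E\sum_{\ell\in\Gamma}F(L_\ell,\mcl O_\ell).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i), assuming Proposition~\ref{prop-critical}]
Choose conformal maps $f_\ell:\D\to U_\ell$ depending only on $\Gamma$, and put $\wt L_\ell=L_\ell\exp(\pi\wh QX_\ell/Q)$. By~\eqref{eqn-level},
\begin{equation} \label{eqn-inside}
\Phi\circ f_\ell+Q\log|f_\ell'|=\tfrac Q2\big(\Phi_2\bullet f_\ell-\log L_\ell+\log\wt L_\ell\big)+\tfrac{\wh Q}2\,\Psi_\ell\circ f_\ell .
\end{equation}
Thus $\wt L_\ell$ is the length of $\ell$. These lengths are square summable, so the loops can be listed as $\ell_1,\ell_2,\dots$ in decreasing order.

The signs and the tie-breaking labels are i.i.d.\ given $(\Phi_2,\Gamma)$. Averaging over them shows that~\eqref{eqn-palm} remains true if $F$ also depends on the signs and labels attached to $\ell$ and to the members of $\mcl O_\ell$. These data determine the rank of $\ell$, so we may take $F$ to vanish unless $\ell=\ell_k$. Hence $\mcl S_{\ell_k}$ has the law of $\mcl S$ and is independent of $\big((\wt L_{\ell_j})_{j\ge1},(\mcl S_{\ell_j})_{j\ne k}\big)$. As $k$ is arbitrary, the $\mcl S_{\ell_k}$ are i.i.d.\ and independent of the lengths.

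Given $\Phi_2$, $\Gamma$, the signs and the labels, the fields $\Psi_\ell\circ f_\ell$ are i.i.d.\ zero-boundary GFFs, with nested loops $f_\ell^{-1}(\ol\Gamma|_{U_\ell})$. Comparing~\eqref{eqn-inside} with~\eqref{eqn-kernel} proves the case $n=1$. The general case follows by induction, applying the case $n=1$ inside each loop of the previous generation.
\end{proof}

\subsection{Non-triviality of the coupling}
\label{sec-non-trivial}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
Since $\Gamma$ is a function of $\ol\Gamma$, it is enough to treat $\Gamma$. Call a function $\eta$ on $\D$ \emph{odd} if $\eta(\ol z)=-\eta(z)$. Let $\eta\in C_c^\infty(\D)$ be odd with $(\eta,\eta)_\nabla=1$, and put $\xi=(\Phi_2,\eta)_\nabla$ and $\xi'=(\Psi,\eta)_\nabla$.

In the strip, $\eta$ has mean zero on each vertical segment. So $\xi$ is a coordinate of the lateral part in an orthonormal basis, and this coordinate does not affect the boundary length. Thus $\xi$ and $\xi'$ are independent standard Gaussians, independent of $(\Phi_2-\xi\eta,\Psi-\xi'\eta)$. It follows that
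\[
Q\xi+\wh Q\xi'\ \text{ is a function of $\Phi$},\qquad \wh Q\xi-Q\xi'\ \text{ is independent of $\Phi$}.
\]
If $\Gamma$ were independent of $\Phi$, it would be independent of the first variable. If it were determined by $\Phi$, it would be independent of the second. Since $\xi$ is independent of $(\xi',\Gamma)$, taking the conditional second moment gives $\E[\xi'^2\mid\Gamma]=1$ in either case. By density and polarization we would then have, for all odd test functions $\rho,\rho'$,
\[
\E[(\Psi,\rho)(\Psi,\rho')\mid\Gamma]=\E[(\Psi,\rho)(\Psi,\rho')].
\]

Let $\rho,\rho'$ be the odd extensions of non-negative bump functions in the upper half-disk, with rational centers and radii. The right side is positive, because $\mcl G^-(z,w)>\mcl G^-(z,\ol w)$ for $z,w$ in the upper half-disk. By~\eqref{eqn-level}, the left side vanishes when the supports of $\rho$ and $\rho'$ are covered by disjoint families of regions $U_\ell$. Almost surely this happens for some such pair: take both radii small and the center of $\rho'$ close to $\bdy\D$. This is a contradiction.
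\end{proof}

\section{The critical case}
\label{sec-critical}

We first study the loop around the origin, for the field $h-2\log|\cdot|$. Sections~\ref{sec-outer} and~\ref{sec-inner} establish an integration by parts formula for the field inside this loop, and Section~\ref{sec-unique} shows that the formula determines its law. In Section~\ref{sec-unmark} we remove the marked point and obtain Proposition~\ref{prop-critical}.

Take $h$ independent of $\Psi$. Let $U$ be the region $U_\ell$ containing $0$. Let $f:\D\to U$ be conformal with $f(0)=0$ and with $\arg f'(0)$ independent and uniform, and let $g=f^{-1}$. Define
\[
\phi=h\diamond f:=h\circ f+2\log\Big|\frac{zf'}{f}\Big| ,\qquad\text{so that}\qquad (h-2\log|\cdot|)\bullet f=\phi-2\log|\cdot| .
\]
Let $\mcl O$ be the unordered family of surfaces $(U_\ell,h-2\log|\cdot|)/{\sim_2}$ with $\ell\in\Gamma$ and $U_\ell\ne U$.

\begin{prop} \label{prop-origin}
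The length $L=\nu_\phi(\bdy\D)$ is a.s.\ well-defined. The field $\phi-\log L$ has the law of $h$ and is independent of $(L,\mcl O)$.
\end{prop}

Let $\mcl F$ be generated by $\Gamma$, the signs, $f$, and $h$ minus its zero-boundary part in $U$. By the Markov property, $\phi$ is the sum of a zero-boundary GFF independent of $\mcl F$ and an $\mcl F$-measurable harmonic function
\[
\phi_0+2\re p(\zeta),\qquad p(\zeta)=\sum_{k\ge1}\phi_k\zeta^k .
\]
We put $\phi_{-k}=\ol{\phi_k}$ and use the same notation for other fields on $\D$. Thus $\phi_k$ is the $k$th Fourier coefficient of the boundary values. Given $f$, the function $p$ is Gaussian. By the distortion theorem, its mean and variance are bounded on compact sets uniformly in $f$. Hence $\sup_{B_{3/4}}|p|$ has moments of all orders.

\subsection{Integration by parts in the disk}
\label{sec-outer}

For $k\ge1$ and $\ep\in\mathbb C$, the vector field
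\begin{equation} \label{eqn-v}
v(z)=\ep z^{1-k}-\ol\ep z^{1+k}
\end{equation}
is tangent to $\bdy\D$. Let $\psi_t$ be its flow. On any annulus $O=\{r<|z|\le 1\}$ and for small $t$, we can define
\[
h^t=h\diamond\psi_{-t},\qquad \Psi^t=\Psi\circ\psi_{-t}.
\]
The field $h^t$ still has boundary length $1$. Write $\Res$ for the residue at $0$, and for a harmonic function $u$ set
\[
T[u]=2\partial^2u+\frac2z\,\partial u-(\partial u)^2 .
\]
Let $T=T[h]-(\partial\Psi)^2$, where $h$ and $\Psi$ are replaced by their harmonic extensions into a small disk centered at $0$ and disjoint from $\ol O$. Then $T$ is holomorphic near $0$, except for a simple pole at $0$.

\begin{lem} \label{lem-outer}
If $H$ is a square integrable function of the restriction of $(h,\Psi)$ to $O$, then
\begin{equation} \label{eqn-outer}
\frac d{dt}\Big|_{t=0}\E[H(h^t,\Psi^t)]=\E\big[H(h,\Psi)\cdot2\re\Res(vT)\big].
\end{equation}
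\end{lem}
\begin{proof}
Since $h$ and $h^t$ are normalized in the same way, we may view them modulo constants, so that all fields are Gaussian. The map $\psi_t$ commutes with inversion in $\bdy\D$. Therefore $\mcl G^\pm(\psi_{-t}(z),\psi_{-t}(w))-\mcl G^\pm(z,w)$ is smooth in $(t,z,w)$ for $z,w$ near $\ol O$, and for $\mcl G^-$ it vanishes on $\bdy\D$. Multiply this kernel in each variable, and also the mean of $h^t$, by a cutoff equal to $1$ on $O$. This realizes the law of $(h^t,\Psi^t)$ on $O$ by a Gaussian field on $\D$ whose mean and covariance differ from those of $(h,\Psi)$ by a Cameron--Martin vector and a Hilbert--Schmidt operator, both smooth in $t$.

By the formula for the density of equivalent Gaussian measures~\cite[Section 6.4]{bogachev}, the density of this field is differentiable in $L^2$ at $t=0$. Its derivative lies in the sum of the first and second Wiener chaoses, as does $2\re\Res(vT)$. Conditioning on the fields in $O$ preserves each chaos. It is therefore enough to check~\eqref{eqn-outer} for linear and quadratic $H$. We do so at the level of kernels; the terms not treated below vanish on both sides.

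Put $J_w(z)=\partial_z\mcl G^\pm(z,w)$, which equals $\frac12\sum_{j\ge1}(w^{-j}\pm\ol w^{\,j})z^{j-1}$ near $0$. For $H=h(w)$, the left side of~\eqref{eqn-outer} is $-2\re\big(w\,(v/w)'\big)$ and the right side is $2\re\Res\big(v\,(2J_w'+2J_w/z)\big)$. Both equal $2k\re(\ep w^{-k}+\ol\ep w^k)$.

For $H=h(w)h(w')$ or $\Psi(w)\Psi(w')$, the right side is $-4\re\Res(vJ_wJ_{w'})$. In the case of $h$ the test functions have mean zero, so we may add $1/(2z)$ to $J_w$. Then $zJ_w$ is imaginary on $\bdy\D$ for $h$, and it is real there for $\Psi$. In both cases the form $vJ_wJ_{w'}\,dz$ is real along $\bdy\D$, so the real parts of its residues at $0,w,w'$ sum to zero. The right side is thus
\[
-2\re\big(v(w)J_{w'}(w)+v(w')J_w(w')\big),
\]
which is the derivative of $\mcl G^\pm(\psi_{-t}(w),\psi_{-t}(w'))$ at $t=0$.
\end{proof}

\subsection{Integration by parts inside the loop}
\label{sec-inner}

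For $s\in\R$, let $\mcl P_s$ be the space of functions of the form $e^{is\phi_0}$ times a polynomial in $(\phi_k)_{k\ne0}$. Write $\partial_k=\partial/\partial\phi_k$. For $n\ge1$ define
\[
e_n=2n\,\partial_{-n}-\sum_{k\in\mathbb Z}(k+n)\phi_{k+n}\partial_k,\qquad
T_n=2n^2\phi_n-\sum_{\substack{j+k=n\\ j,k\ge1}}jk\,\phi_j\phi_k .
\]
The operator $e_n$ describes an infinitesimal reparametrization of $\bdy\D$, as we see below. Also $T_n=\Res(\zeta^{1-n}T[\phi])$, where $T[\phi]$ is computed from the harmonic part of $\phi$.

\begin{lem} \label{lem-inner}
For $n\geq1$, $P\in\mcl P_s$, and every bounded real function $F$ of $\mcl O$,
\begin{equation} \label{eqn-inner}
\E[F\cdot(e_nP)(\phi)]=\E[F\cdot(T_nP)(\phi)].
\end{equation}
The same identity holds with $F=1$ and $h$ in place of $\phi$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem-outer}, and then combine the vector fields~\eqref{eqn-v} with coefficients depending on $f$ so that they act on $\phi$ as $e_n$. By the \emph{polar part} of a vector field we mean the terms of degree at most $0$ in its Laurent series.
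\medskip

\noindent\textit{Step 1: the effect of the flow on $f$ and $\phi$.}
Let $H=c(f)P(\phi)$, where $c$ is a smooth function of finitely many Taylor coefficients of $f$ which vanishes when $|f'(0)|$ is small. By Koebe's theorem there is an $r>0$ such that $H=0$ unless $B_{8r}\subset U$. By Lemma~\ref{lem-local}, the average of $FH$ over $\arg f'(0)$ is a function of the fields in $O=\{2r<|z|\le1\}$. When evaluating this function at $(h^t,\Psi^t)$ for small $t$, the same lemma lets us assume that $B_{4r}\subset U$ and that the new loops are $\psi_t(\Gamma)$. The map $\psi_t$ identifies the old and new surfaces in the other loops. So $\mcl O$, and hence $F$, is unchanged.

Cut off $v$ inside $B_r$, so that $\psi_t$ becomes a diffeomorphism of $\ol\D$ fixing $0$. By the Schwarz lemma, the Beltrami coefficient of $\psi_t\circ f$ is supported in $B_{1/4}$. By~\cite{ab} we can write
\[
\psi_t\circ f=f_t\circ u_t,
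\]
where $f_t:\D\to\psi_t(U)$ is conformal and $u_t$ is a quasiconformal self-map of $\D$ which fixes $0$ and is conformal off $\ol{B_{1/4}}$. We normalize $u_t$ so that $\arg(u_t(\zeta)/\zeta)$ has mean zero on $\bdy\D$. This rule commutes with rotations, so $\arg f_t'(0)$ is still uniform. Near $\{|\zeta|=1/2\}$, the maps $u_t$ and $f_t$ depend smoothly on $t$, with bounds independent of $f$~\cite{ab}.

Let $u$ and $\dot f$ be their derivatives at $t=0$, so that $v\circ f=\dot f+f'u$. Since $\dot f/f'$ is holomorphic in $\D$ and vanishes at $0$, the vector fields $u$ and $(v\circ f)/f'$ have the same polar part. Let $\sum_{j=1}^k\beta_{kj}\zeta^{1-j}$ be the polar part of $f^{1-k}/f'$. As $u$ is tangent to $\bdy\D$, our normalization gives
\begin{equation} \label{eqn-u}
u=\sum_j\big(\ep\beta_{kj}\zeta^{1-j}-\ol{\ep\beta_{kj}}\,\zeta^{1+j}\big),\qquad
\dot f=\ep\,w_k\circ f+\ol\ep\cdot O(\zeta^2),
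\end{equation}
where $w_k\circ f:=f^{1-k}-f'\sum_j\beta_{kj}\zeta^{1-j}$.

Near $\bdy\D$, the new inner field is $h^t\diamond f_t=\phi\diamond u_t^{-1}$. Since $u_t$ is $\mcl F$-measurable and analytic across $\bdy\D$, the zero-boundary part of $\phi$ does not contribute to the boundary values of this field. Its $j$th Fourier coefficient is therefore $\phi_0\mathbf 1_{j=0}+q_j+\ol{q_{-j}}$, where the $q_j$ are the Laurent coefficients of
\[
q=p\circ u_t^{-1}+\log\frac{\zeta\,(u_t^{-1})'}{u_t^{-1}},\qquad\text{and}\qquad \dot q=-up'-\zeta\,(u/\zeta)' .
\]
For $u=\ep\zeta^{1-n}-\ol\ep\zeta^{1+n}$, the coefficient of $\ep$ in the derivative of the $j$th Fourier coefficient is thus $2n\mathbf 1_{j=-n}-(j+n)\phi_{j+n}=e_n\phi_j$.

The derivative of $H$ is a linear combination of $\ep$ and $\ol\ep$. Let $D_kH$ be the coefficient of $\ep$. Then $D_k$ satisfies the product rule, and
\[
D_kP=\sum_j\beta_{kj}\,e_jP,\qquad D_kf=w_k\circ f,\qquad D_k\ol{f'(0)}=0 .
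\]
All of the coefficients above can be computed on $\{|\zeta|=1/2\}$. So the difference quotients of $H$ are dominated by a polynomial in $\sup_{B_{3/4}}|p|$, and we may differentiate under the expectation. Comparing coefficients of $\ep$ in~\eqref{eqn-outer} gives
\begin{equation} \label{eqn-Dk}
\E[F\,D_kH]=\E[F\,H\Res(z^{1-k}T)] .
\end{equation}

\noindent\textit{Step 2: conditioning on $\mcl F$.}
Let $\Sch g=g'''/g'-\frac32(g''/g')^2$. We claim that on $\{B_{4r}\subset U\}$,
\begin{equation} \label{eqn-cond}
\E[T\mid\mcl F]=g'^2\,T[\phi]\circ g+W,\qquad W:=\frac{13}6\Sch g+\frac{g'^2}{g^2}-\frac1{z^2}.
\end{equation}
For harmonic $a$, put $\wt T[a]=2\partial^2a-(\partial a)^2$. Direct differentiation gives
\[
\wt T[a-2\log|\cdot|]=T[a]+z^{-2},\qquad \wt T[a\bullet g]=g'^2\,\wt T[a]\circ g+2\Sch g .
\]
So the conditional mean of $h$ in $U$ contributes the right side of~\eqref{eqn-cond} with $2$ in place of $13/6$. The conditional mean of $\Psi$ is constant in $U$ and contributes nothing. Each of $h$ and $\Psi$ also contains a zero-boundary GFF in $U$. The covariance of its harmonic extension into the small disk is the difference of the Green's functions of $U$ and of that disk. Hence each of the two fields contributes a further
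\[
\frac12\,\partial_z\partial_w\log\frac{g(z)-g(w)}{z-w}\Big|_{w=z}=\frac1{12}\Sch g ,
\]
and~\eqref{eqn-cond} follows.
\medskip

\noindent\textit{Step 3: the Jacobian.}
Let $y=g^{1-n}/g'$ be the pushforward under $f$ of the vector field $\zeta^{1-n}$, and let $\sum_{k=1}^na_kz^{1-k}$ be its polar part. Vector fields vanishing at $0$ pull back to vector fields vanishing at $0$. Hence $\sum_ka_k\beta_{kj}=\mathbf 1_{j=n}$, and so
\begin{equation} \label{eqn-combine}
\sum_ka_kD_kP=e_nP,\qquad \sum_ka_kw_k=\sum_ka_kz^{1-k}-y .
\end{equation}
We claim that
\begin{equation} \label{eqn-trace}
\sum_kD_ka_k=\Res(yW).
\end{equation}
The coefficient $a_k=\Res(z^{k-2}y)$ depends holomorphically on $f$, and $D_kf=w_k\circ f$ gives $D_ky=yw_k'-y'w_k$. By definition, $w_k$ is obtained from $z^{1-k}$ by pulling back under $f$, deleting the polar part, and pushing forward. So Cauchy's formula gives, for a contour surrounding $0$ and $z$,
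\[
w_k(z)=\frac1{2\pi i}\oint x^{1-k}\kappa_g(z,x)\,dx,\qquad
\kappa_g(z,x)=\frac{g'(x)^2}{g'(z)}\Big(\frac1{g(x)-g(z)}-\frac1{g(x)}\Big).
\]
The integral vanishes when $g$ is the identity, so we may replace $\kappa_g$ by $R=\kappa_g-\kappa_{\mathrm{id}}$. The only singularity of $R$ is a simple pole at $x=0$. Hence $R(z,x)=\sum_{k\ge1}w_k(z)x^{k-2}$, and
\[
\sum_kD_ka_k=\Res\big((y\,\partial_zR-y'R)|_{x=z}\big)=\Res\big(y\,(2\partial_zR+\partial_xR)|_{x=z}\big).
\]
In the first equality the terms with $k>n$ vanish, and in the second we used that a derivative has no residue. Taylor expansion in $\delta=x-z$ gives
\[
\frac{g'(x)^2}{g'(z)(g(x)-g(z))}-\frac1\delta=\frac32\frac{g''}{g'}(z)+\Big(\frac56\frac{g'''}{g'}+\frac14\frac{g''^2}{g'^2}\Big)(z)\,\delta+O(\delta^2).
\]
Applying $2\partial_z+\partial_x$ at $x=z$ gives $\frac{13}6\Sch g$. The remaining part of $R$ is $1/x-g'(x)^2/(g'(z)g(x))$, and the same operator sends it to $g'^2/g^2-z^{-2}$. This proves~\eqref{eqn-trace}.
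\medskip

\noindent\textit{Step 4: conclusion.}
Let $\tau=-\log|f'(0)|$, and let $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. Apply~\eqref{eqn-Dk} to $H=a_k\chi(\tau/M)P$ and sum over $k\le n$. Since $T$ has only a simple pole, $\sum_ka_k\Res(z^{1-k}T)=\Res(yT)$. By~\eqref{eqn-cond} and the substitution $\zeta=g(z)$, the conditional expectation of this quantity given $\mcl F$ is $T_n+\Res(yW)$. By~\eqref{eqn-combine} and~\eqref{eqn-trace}, the terms containing $W$ cancel, leaving
\[
\E\big[F\chi(\tau/M)\,(T_nP-e_nP)\big]=\frac1M\,\E\Big[F\chi'(\tau/M)\,P\sum_ka_kD_k\tau\Big].
\]
We have $D_k\tau=-\frac12w_k'(0)$, so $\sum_ka_kD_k\tau=\frac12\Res(y/z^2)$ by~\eqref{eqn-combine}. This is a polynomial in the Taylor coefficients of $f/f'(0)$, so it is bounded. Letting $M\to\infty$ proves~\eqref{eqn-inner}.

For the last assertion, apply Lemma~\ref{lem-outer} with $k=n$ to $H=P(h)$. Steps 1 and 2 hold with $U=\D$, $f=\mathrm{id}$ and $u_t=\psi_t$, conditioning only on the harmonic part of $h$. In this case $D_n=e_n$ and $W=0$.
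\end{proof}

\subsection{Identifying the field}
\label{sec-unique}

Let $A_n=T_n-e_n$, and define $\ol A_nP=\ol{A_n\ol P}$. Both operators preserve $\mcl P_s$. By Lemma~\ref{lem-inner} and its complex conjugate, the linear functionals $P\mapsto\E[FP(\phi)]$ and $P\mapsto\E[P(h)]$ vanish on their images.

\begin{lem} \label{lem-unique}
The linear functionals on $\mcl P_s$ which vanish on the images of all of the $A_n$ and $\ol A_n$ form a space of dimension at most one.
\end{lem}
\begin{proof}
Drop the factor $e^{is\phi_0}$, so that $\partial_0$ becomes multiplication by $is$. Give $\phi_k$ degree $|k|$. We show that modulo the images, each monomial of degree $N\ge1$ equals a polynomial of lower degree. The functional is then determined by its value at $1$. By conjugation, it is enough to consider the span $V$ of the degree $N$ monomials which contain some $\phi_k$ with $k>0$.

For $k\ge1$ let $x_k$ be multiplication by $k\phi_k$. Up to terms which raise the degree by less than $n$, the operator $A_n$ equals
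\[
A_n^+=(2n+is)x_n-\sum_{j+k=n}x_jx_k+\sum_{k}x_{k+n}\partial_k ,
\]
where here and below all indices are positive. Since $[\partial_k,x_k]=k>0$, there is an inner product on polynomials, with the monomials orthogonal, for which $x_k$ is the adjoint of $\partial_k$. The operator\footnote{$K$ is a version of the Calogero--Sutherland Hamiltonian, whose expression in terms of Virasoro generators is known from~\cite{amos}. We need nothing from that theory.}
\[
K=\sum_nA_n^+\partial_n=\sum_n(2n+is)x_n\partial_n+\sum_{j,k}\big(x_{j+k}\partial_j\partial_k-x_jx_k\partial_{j+k}\big)
\]
preserves the finite-dimensional space $V$. The last sum is skew-adjoint, so for non-zero $P\in V$,
\[
\re\langle KP,P\rangle=\sum_n2n\|\partial_nP\|^2>0 .
\]
Thus $K$ is invertible on $V$. Each $P\in V$ therefore equals $\sum_nA_n\partial_nK^{-1}P$ plus terms of lower degree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-origin}]
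Take $s=0$ and $F=1$. By Lemma~\ref{lem-unique}, $(\phi_k)_{k\ne0}$ has the same moments as the Gaussian sequence $(h_k)_{k\ne0}$, hence the same law. So $\phi$ is a free-boundary GFF modulo constants. It follows that $L$ is well-defined and that $\wh\phi=\phi-\log L$ has the law of $h$. Note that $\wh\phi_0$ is a function of $(\phi_k)_{k\ne0}$.

Now let $s$ and $F$ be arbitrary. Polynomials are dense in $L^2$ of a Gaussian measure, so the functional $P\mapsto\E[P(h)]=\E[P(\wh\phi)]$ on $\mcl P_s$ is non-zero. By Lemma~\ref{lem-unique} there is a constant $c=c(s,F)$ such that
\[
\E[FL^{is}P(\wh\phi)]=\E[FP(\phi)]=c\,\E[P(\wh\phi)]\qquad\text{for all }P\in\mcl P_s .
\]
By density again, $\E[FL^{is}\mid(\phi_k)_{k\ne0}]=c$. Hence $(L,\mcl O)$ is independent of the harmonic part of $\wh\phi$. Both are $\mcl F$-measurable, and the zero-boundary part of $\wh\phi$ is independent of $\mcl F$.
\end{proof}

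\subsection{Removing the marked point}
\label{sec-unmark}

The last step uses uniform embeddings, in the manner of~\cite{ahs,acsw}. On the conformal maps $m$ from $\D$ onto a given domain, consider the Haar measure
\[
dm=|m'(0)|^{-2}\,d^2z\,\frac{d\theta}{2\pi},\qquad z=m(0),\quad\theta=\arg m'(0).
\]
It is invariant under composition with conformal maps on either side. Recall that the subscript $0$ on a field denotes its boundary average. The following lemma is the case $\gamma=2$ of the equivalence between the two usual definitions of the LQG disk. It is proved in Appendix~\ref{sec-uniform}.

\begin{lem} \label{lem-uniform}
There is a $C\in(0,\infty)$ such that for every function $H\ge0$ of a field,
\[
\E\int_{m:\D\to\D}H(\Phi_2\bullet m)\,e^{2(\Phi_2\bullet m)_0}\,dm=C\,\E[H(h)].
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop-critical}]
We first show that for $H\ge0$,
\begin{equation} \label{eqn-unmark}
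\E\sum_{\ell\in\Gamma}\int_{\sigma:\D\to U_\ell}H(\Phi_2\bullet\sigma,\mcl O_\ell)\,e^{2(\Phi_2\bullet\sigma)_0}\,d\sigma=C\,\E[H(\phi,\mcl O)].
\end{equation}
The sum and the integral together range over almost every point $\sigma(0)\in\D$ and over an angle. Write $\sigma=m\circ f$, where $m$ is an automorphism of $\D$ with $m(0)=\sigma(0)$. Then $f$ uniformizes the loop of $m^{-1}(\Gamma)$ around $0$, and $d\sigma$ becomes $|f'(0)|^{-2}\,dm$ with $\arg f'(0)$ uniform. For each $m$, the loops $m^{-1}(\Gamma)$ form a CLE$_4$ independent of $\Phi_2$. By Lemma~\ref{lem-uniform}, the left side of~\eqref{eqn-unmark} therefore equals
\[
C\,\E\big[H(h\bullet f,\mcl O')\,|f'(0)|^{-2}e^{2(h\bullet f)_0-2h_0}\big]=C\,\E\big[H(h\bullet f,\mcl O')\,|f'(0)|^2e^{2Y}\big].
\]
Here $\mcl O'$ is defined like $\mcl O$, with $h$ in place of $h-2\log|\cdot|$. The variable $Y$ is the value at $0$ of the harmonic extension of $h-h_0$ from $\bdy U$.

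Given $\Gamma$, the variable $Y$ is a linear functional of the zero-boundary part of $h$ in $\D$. Its variance is $-\log|f'(0)|$, and its covariance with that field is $-\log|\cdot|+\mathbf 1_U\log|g|$. So the weight $|f'(0)|^2e^{2Y}$ has mean one, and by the Cameron--Martin theorem it shifts $h$ by $-2\log|\cdot|+2\cdot\mathbf 1_U\log|g|$. This shift turns $(h\bullet f,\mcl O')$ into $(\phi,\mcl O)$, which proves~\eqref{eqn-unmark}.

By~\eqref{eqn-unmark} and Proposition~\ref{prop-origin}, almost every embedding of each $(U_\ell,\Phi_2)/{\sim_2}$ has a finite positive boundary length. By the coordinate change rule and Fubini's theorem, this length takes the same value for almost every embedding. That value is $L_\ell$.

For a surface $\mcl S=(\D,a)/{\sim_2}$, put $Z(\mcl S)=\int e^{2(a\bullet m)_0}\,dm$. Then
\[
\int e^{2(\Phi_2\bullet\sigma)_0}\,d\sigma=L_\ell^2\,Z(\mcl S_\ell),
\]
which is a.s.\ finite by~\eqref{eqn-unmark} with $H=1$. Now take $H=F\cdot L^{-2}\cdot G/Z$, where $L$ is the length of the first argument of $H$, and $G/Z$ is evaluated at the corresponding unit length surface. By Proposition~\ref{prop-origin} and then Lemma~\ref{lem-uniform},
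\[
\E\sum_\ell F(L_\ell,\mcl O_\ell)G(\mcl S_\ell)=\E[F(L,\mcl O)L^{-2}]\cdot C\,\E[(G/Z)(h)]=\E[F(L,\mcl O)L^{-2}]\cdot\E[G(\Phi_2)].
\]
Comparing with the case $G=1$ gives~\eqref{eqn-palm}. Taking $F=L^2$ and $G=1$ gives $\E\sum_\ell L_\ell^2=1$.
\end{proof}

\section{Open problems}

In Section~\ref{sec-critical}, the GFF $\Psi$ serves only to describe how the law of the loops changes under a change of conformal structure.

\begin{prob}
Replace $\Psi$ by a Brownian loop soup, and so obtain a direct proof of the subcritical theorem of~\cite{msw} for $\kappa\in(8/3,4)$.
\end{prob}

The joint law of the lengths $L_\ell$ plays no role in Theorem~\ref{thm-main}, and our argument does not identify it. It is described in~\cite{ag-critical} in terms of a $3/2$-stable process.

\begin{prob}
Can this law also be derived by integration by parts?
\end{prob}

\appendix
\section{Uniform embedding of the critical LQG disk}
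\label{sec-uniform}

For $\gamma<2$, normalize the $\gamma$-LQG length measure as in Section~\ref{sec-surfaces}, so that it converges to the critical one. Let $\Phi^\gamma$ be the unit length $\gamma$-LQG disk, embedded in $\D$. Let $h^\gamma$ be $h$ plus the constant which gives it unit $\gamma$-LQG length. For these fields, $\nu$ denotes the $\gamma$-LQG length measure and $\bullet$ uses $Q_\gamma=2/\gamma+\gamma/2$ in place of $2$. We quote three results.
\begin{enumerate}[(a)]
\item \cite[Theorem 1.2]{ahs}: the infinite measure on unmarked $\gamma$-LQG disks, embedded according to Haar measure, is a constant multiple of the Liouville field. On $\D$, the latter is a free-boundary GFF whose boundary average $c$ is independent with law $e^{-Q_\gamma c}\,dc$. Disintegrating by boundary length gives
\begin{equation} \label{eqn-sub}
\E\int H(\Phi^\gamma\bullet m,\nu_{\Phi^\gamma\bullet m})\,dm=C_\gamma\,\E\big[H(h^\gamma,\nu_{h^\gamma})\,e^{-Q_\gamma h^\gamma_0}\big].
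\end{equation}
\item \cite[Lemma 4.5]{ahps}: as $\gamma\uparrow2$, the pair $(\Phi^\gamma,\nu_{\Phi^\gamma})$, suitably embedded, converges in law to $(\Phi_2,\nu_{\Phi_2})$. The topologies are $H^{-1}_{\mathrm{loc}}$ for fields and the weak topology for measures.
\item \cite[Section 4]{aps}: as $\gamma\uparrow 2$, the triple $(h^\gamma,\nu_{h^\gamma},h_0^\gamma)$ converges in probability to $(h,\nu_h,h_0)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem-uniform}]
Fix a probability density $\rho\in C_c^\infty(\D)$. In~\eqref{eqn-sub} take
\[
H(a,\nu)=H_0(a)\int b\,d\nu^{\otimes3}.
\]
Here $H_0\ge0$ is bounded and continuous and vanishes when $|(a,\rho)|$ is large, and $b\ge0$ is continuous with compact support in the set of triples of distinct points of $\bdy\D$.

For such a triple $x$, the set of $m$ with $m^{-1}(x)\in\operatorname{supp}b$ is compact, and its Haar measure is bounded independently of $x$. So the integral on the left of~\eqref{eqn-sub} is a bounded function of $(\gamma,\Phi^\gamma,\nu_{\Phi^\gamma})$, continuous wherever the measure is non-atomic. By (b), the left side converges to its value at $\gamma=2$.

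On the right side, $h_0^\gamma-(h^\gamma,\rho)$ is a Gaussian variable which does not depend on $\gamma$. So the expectation converges by (c) and dominated convergence. Both limits are positive for suitable $H_0$ and $b$. Hence $C_\gamma$ converges to some $C\in(0,\infty)$, and~\eqref{eqn-sub} holds at $\gamma=2$ for our choice of $H$.

Letting $b\uparrow1$ gives $\E\int H_0(\Phi_2\bullet m)\,dm=C\,\E[H_0(h)e^{-2h_0}]<\infty$ for all such $H_0$. The two measures on fields therefore agree, and multiplying both by $e^{2a_0}$ proves the lemma.
\end{proof}

\end{document}
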